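\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A $q$-difference equation for a supercongruence]{A $q$-difference equation for a supercongruence of Guo and Zudilin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11B65, 11A07, 33D15, 39A13}
\keywords{$1/\pi$; $q$-supercongruence; cyclotomic polynomial; $q$-difference equation; telescoping; creative microscoping.}

\begin{abstract}
Guo and Zudilin proved that two truncations of a $q$-analogue of Ramanujan's series for $2\sqrt3/\pi$ are congruent to
$q^{-(n-1)/2}[n]\bigl(\frac{-3}{n}\bigr)$ modulo $[n]\Phi_n(q)^2$ whenever $n$ is coprime with~$6$.
Their argument uses a non-terminating cubic summation of Gasper and Rahman and its asymptotics at roots of unity.
We give a short self-contained proof that uses neither. The truncated sums themselves satisfy a first-order
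$q$-difference equation in an auxiliary parameter, verified by comparing two linear polynomials.
This one equation produces the quadratic character and forces the sums to vanish at roots of unity.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

One of Ramanujan's series for $1/\pi$ in \cite{Ra14} is
\begin{equation}
\sum_{k=0}^\infty(8k+1)\frac{\binom{4k}{2k}\binom{2k}{k}^2}{48^{2k}}=\frac{2\sqrt3}{\pi}.
\label{ram}
\end{equation}
Its partial sums retain an arithmetic trace of the right-hand side: for every prime $p>3$,
\begin{equation}
\sum_{k=0}^{m}(8k+1)\frac{\binom{4k}{2k}\binom{2k}{k}^2}{48^{2k}}
\equiv p\biggl(\frac{-3}{p}\biggr)\pmod{p^3},
\label{ram-p}
\end{equation}
where $m=p-1$ or $m=(p-1)/2$.
These supercongruences fit a pattern described by Van Hamme \cite{VH97} and Zudilin \cite{Zu09}, and they were
stated as a conjecture by Sun \cite[Conjecture~5.6]{Su11}. Guo and Zudilin found a $q$-analogue of \eqref{ram-p}
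numerically in \cite{GZ18} and proved it in \cite{GZ19}, the paper that introduced `creative microscoping'.
The purpose of this note is to prove their theorem by simpler means.

We write
$$
(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j),\qquad (a,b;q)_k=(a;q)_k(b;q)_k,\qquad [n]=\frac{1-q^n}{1-q}
$$
for integers $k\ge0$ and $n$, and $\Phi_n(q)$ for the $n$-th cyclotomic polynomial. Two rational functions are
congruent modulo a polynomial $P$ if $P$ divides the numerator of their difference, written in lowest terms.
The symbol $\bigl(\frac{-3}{n}\bigr)$ equals $\pm1$ for positive $n\equiv\pm1\pmod 6$.

\begin{theorem}[Guo and Zudilin {\cite[Theorem 1.1]{GZ19}}]
\label{th:main}
Suppose that $n\ge1$ and $\gcd(n,6)=1$, and let $m=n-1$ or $m=(n-1)/2$. Then
\begin{equation}
\sum_{k=0}^{m}[8k+1]q^{2k^2}\frac{(q;q^2)_{2k}\,(q;q^2)_k^2}{(q^2;q^2)_{2k}\,(q^6;q^6)_k^2}
\equiv q^{-(n-1)/2}[n]\biggl(\frac{-3}{n}\biggr)\pmod{[n]\Phi_n(q)^2}.
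\label{main}
\end{equation}
\end{theorem}

One recovers \eqref{ram-p} by taking $n=p$ and $q\to1$.
The idea of \cite{GZ19}, which we keep, is to deform the sum by a parameter~$a$. Put
$$
c_k(a,q)=[8k+1]q^{2k^2}\,\frac{(q;q^2)_{2k}}{(q^2;q^2)_{2k}}\,\frac{(aq,q/a;q^2)_k}{(aq^6,q^6/a;q^6)_k},
\qquad
S_m(a,q)=\sum_{k=0}^m c_k(a,q).
$$
These functions are invariant under $a\mapsto1/a$, and the sum in \eqref{main} is $S_m(1,q)$.
The deformed congruence reads as follows.

\begin{theorem}[Guo and Zudilin {\cite[Theorem 1.4]{GZ19}}]
\label{th:param}
For $n$ and $m$ as in Theorem~\textup{\ref{th:main}},
$$
S_m(a,q)\equiv q^{-(n-1)/2}[n]\biggl(\frac{-3}{n}\biggr)\pmod{[n](1-aq^n)(a-q^n)}.
$$
\end{theorem}

The difficulty in both theorems lies in two facts: $S_m(q^n,q)$ has a closed form, and $S_m(a,\zeta)$ vanishes
identically in $a$ when $\zeta\ne1$ is a primitive $n$-th root of unity. In \cite{GZ19} (see also the survey \cite{Zu19})
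both are extracted from a non-terminating summation with two free parameters, a limiting case of the cubic transformation
of Gasper and Rahman \cite[eq.~(3.8.18)]{GR04}. One specialization gives the closed form, and another gives the vanishing for
$m=(n-1)/2$. The vanishing for $m=n-1$ is obtained from radial asymptotics of the infinite series and product, with the
help of the $q$-Lucas theorem and Stirling's formula. Later work on this sum and its relatives \cite{GS21,GZ21}
rests on the same transformation.

We derive both facts from a single identity for the finite sums.

\begin{theorem}
\label{th:diff}
For every integer $m\ge0$,
\begin{equation}
(a-q^3)\,S_m(aq^3,q)+(1-aq^3)\,S_m(aq^{-3},q)=R_m(a,q),
\label{diff}
\end{equation}
where
$$
R_m(a,q)=(1+a)\,q^{2m(m+2)}\,\frac{(q^3;q^2)_{2m+1}}{(q^2;q^2)_{2m}}\,\frac{(a,1/a;q^2)_m}{(aq^9,q^9/a;q^6)_m}.
$$
\end{theorem}

The product $R_m$ vanishes for two visible reasons. The factor $(1/a;q^2)_m$ vanishes when $a$ is a small even
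power of~$q$; this gives a recursion of step~$6$, whose solution is the character $\bigl(\frac{-3}{\cdot}\bigr)$.
The quotient $(q^3;q^2)_{2m+1}/(q^2;q^2)_{2m}$ vanishes at $q=\zeta$ for both of our values of~$m$; this makes the set of
poles of $S_m(a,\zeta)/(1-a)$ invariant under a rotation, and we shall see that the set is then empty.
The two truncations are thus treated together, no infinite series occurs, and no summation formula is quoted.

Identity \eqref{diff} is a telescoping relation of the kind introduced by Wilf and Zeilberger \cite{WZ90}.
Other $q$-WZ relations for the same series were given by Guillera \cite{Gu18} and Au \cite{Au26}, who used them to
evaluate infinite sums. Parameter recursions for cubic series and for partial sums of $q$-series
appear in \cite{GR90,CW09}, and Krattenthaler and Zudilin \cite{KZ24} apply telescoping to a different parametric sum at
roots of unity. We claim no novelty for telescoping itself; our point is that the one relation \eqref{diff} suffices for
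the whole theorem. The last two steps of our proof, the passage from $a=q^n$ to $a=1$ and the splitting of the sum into blocks,
follow \cite{GZ19}; for the block argument in the form used here see also \cite[Section~3]{Gu19}.

Section~\ref{s2} contains the proof of Theorem~\ref{th:diff} and the closed form.
In Section~\ref{s3} we establish the vanishing and deduce Theorem~\ref{th:main}; one further paragraph gives
Theorem~\ref{th:param}. Section~\ref{s4} is reserved for comments.

\section{Telescoping in the parameter}
\label{s2}

In this section $q$ is an indeterminate, and we omit it from the arguments of $c_k$, $S_m$ and~$R_m$.

\begin{proof}[Proof of Theorem~\textup{\ref{th:diff}}]
For $m=0$ both sides equal $(1+a)(1-q^3)$. It therefore suffices to show that
\begin{equation}
(a-q^3)\,c_k(aq^3)+(1-aq^3)\,c_k(aq^{-3})=R_k(a)-R_{k-1}(a)\quad\text{for}\;k\ge1.
\label{step}
\end{equation}
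Put $z=q^{2k}$ and
\begin{align*}
A&=(1-q^{-2}z^2)(1-z^2)(1-aq^3z^3)(1-q^3z^3/a),\\
B&=q^2z^2(1-qz^2)(1-q^3z^2)(1-aq^{-2}z)(1-q^{-2}z/a),\\
L(a)&=a^{-1}(1-aq^{-2}z)(1-az)(1-aq^2z)(1-q^3z^3/a).
\end{align*}
Cancelling common factors in the definitions, we find $R_{k-1}(a)/R_k(a)=A/B$ and
\begin{align*}
\frac{(a-q^3)\,c_k(aq^3)}{R_k(a)}
&=\frac{(a-q^3)(1-qz^4)}{(1+a)z^2(1-qz^2)(1-q^3z^2)}\cdot\frac{(1-az)(1-aq^2z)}{(1-a)(1-aq^2)}\\
&\qquad\times\frac{1-q^{-2}/a}{1-q^{-2}z/a}\cdot\frac{1-q^3z^3/a}{1-q^3/a}\\
&=\frac{(1-qz^4)\,L(a)}{(a-1/a)\,B}.
\end{align*}
Since $R_k(1/a)=R_k(a)/a$, replacing $a$ by $1/a$ turns the left-hand side into $(1-aq^3)\,c_k(aq^{-3})/R_k(a)$,
while $B$ is unchanged. Hence \eqref{step} is equivalent to
\begin{equation}
(1-qz^4)\,\frac{L(a)-L(1/a)}{a-1/a}=B-A.
\label{linear}
\end{equation}
Only the powers $a^{-2},\dots,a^2$ occur in $L(a)$, so both sides of \eqref{linear} are polynomials of degree at most one in
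$a+1/a$. It is enough to compare them at two points. At $a=q^{-2}z$ we have $L(1/a)=B=0$, and both sides equal
$$
-(1-qz^4)(1-q^{-2}z^2)(1-z^2)(1-q^5z^2).
$$
At $a=q^3z^3$ we have $L(a)=A=0$, and both sides equal
\begin{equation*}
-q^{-3}(1-qz^4)(1-qz^2)(1-q^3z^2)(1-q^5z^2).
\qedhere
\end{equation*}
\end{proof}

The first consequence is the evaluation obtained in \cite[Lemma~3.1]{GZ19} from the cubic summation.

\begin{lemma}
\label{lem:value}
If $n\ge1$, $\gcd(n,6)=1$ and $m\ge(n-1)/2$, then
$$
S_m(q^n)=q^{-(n-1)/2}[n]\biggl(\frac{-3}{n}\biggr).
$$
\end{lemma}

\begin{proof}
For integers $\nu$ coprime with $6$ set $\chi(\nu)=q^{(\nu-1)/2}S_m(q^\nu)/[\nu]$.
At $a=q^{\pm1}$ only the term $c_0=1$ survives, so $\chi(1)=1$ and $\chi(-1)=-1$.
For $5\le\nu\le2m+1$ take $a=q^{\nu-3}$ in \eqref{diff}. The denominator factors involving $a$ become $1-q^j$ with $j$ odd,
so none of them is zero, whereas $(1/a;q^2)_m=0$. Thus
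$$
q^3[\nu-6]\,S_m(q^\nu)=[\nu]\,S_m(q^{\nu-6}),
$$
that is, $\chi(\nu)=\chi(\nu-6)$. It follows that $\chi(n)=\pm1$ for $n\equiv\pm1\pmod6$.
\end{proof}

\section{Vanishing at roots of unity and the $q$-supercongruences}
\label{s3}

Let $\zeta$ be a primitive $d$-th root of unity, where $d>1$ is coprime with~$6$. At $q=\zeta$ the product $(q;q^2)_j$ has
$\lfloor j/d+1/2\rfloor$ vanishing factors, while $(q^2;q^2)_j$ and $(q^6;q^6)_j$ have $\lfloor j/d\rfloor$ each.
All these factors have simple zeros. Consequently, the quotients
\begin{equation}
\frac{(q;q^2)_j}{(q^2;q^2)_j}\quad\text{and}\quad\frac{(q;q^2)_j}{(q^6;q^6)_j}
\label{orders}
\end{equation}
are regular at $q=\zeta$, and they vanish there if the least non-negative residue of $j$ modulo $d$ exceeds $d/2$.
In particular, each $c_k(a,\zeta)$ is a well-defined rational function of~$a$.

\begin{lemma}
\label{lem:zero}
Let $n>1$ be coprime with $6$, let $\zeta$ be a primitive $n$-th root of unity, and let $m=n-1$ or $m=(n-1)/2$.
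Then $S_m(a,q)$ is holomorphic near the point $(1,\zeta)$, and $S_m(a,\zeta)=0$ identically in~$a$.
\end{lemma}

\begin{proof}
The first claim follows from the regularity of \eqref{orders}, because $(\zeta^6;\zeta^6)_k\ne0$ for $k<n$.
We may therefore put $q=\zeta$ in Lemma~\ref{lem:value} and obtain $S_m(1,\zeta)=0$. So the rational function
$$
f(a)=\frac{S_m(a,\zeta)}{1-a}
$$
has no pole at $a=1$. Every $c_k(a,\zeta)$ is finite at $a=0$ and at $a=\infty$; hence $f(\infty)=0$, and the only possible poles of $f$
are powers of~$\zeta^6$.

The residue of $2m$ modulo $n$ is $n-2$ or $n-1$, which exceeds $n/2$ since $n\ge5$.
As $(q^3;q^2)_{2m+1}=(q;q^2)_{2m}[4m+1](1-q^{4m+3})$, the vanishing of \eqref{orders} for $j=2m$ gives $R_m(a,\zeta)=0$.
Equation \eqref{diff} now becomes
$$
f(a\zeta^3)=\zeta^{-3}f(a\zeta^{-3}).
$$
The set of poles of $f$ is thus invariant under multiplication by $\zeta^6$. It consists of powers of $\zeta^6$ and does not
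contain~$1$, so it is empty. Hence $f$ is a polynomial with $f(\infty)=0$, that is, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:main}}]
For $n=1$ both sides equal $1$, so let $n>1$. By Lemma~\ref{lem:value} the right-hand side of \eqref{main} is $S_m(q^n,q)$.
We must show that $S_m(q^n,q)-S_m(1,q)$ vanishes to order at least three at the primitive $n$-th roots of unity, and that it vanishes at the
other roots of~$[n]$.

Let $\zeta$ be a primitive $n$-th root of unity. By Lemma~\ref{lem:zero} we can write $S_m(a,q)=(q-\zeta)H(a,q)$ with $H$
holomorphic near $(1,\zeta)$. The symmetry $H(a,q)=H(1/a,q)$ implies $\partial H/\partial a=0$ at $a=1$. Therefore
$$
S_m(a,q)-S_m(1,q)=O\bigl((q-\zeta)(a-1)^2\bigr)
$$
near $(1,\zeta)$, and for $a=q^n$ this is $O\bigl((q-\zeta)^3\bigr)$.

Now let $\zeta$ be a primitive $d$-th root of unity, where $d\mid n$ and $d>1$. The right-hand side of \eqref{main} vanishes at $\zeta$,
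and it remains to show that the left-hand side does. Its terms $t_k(q)=c_k(1,q)$ are products of polynomials and quotients \eqref{orders}.
They are therefore regular at $\zeta$, and $t_k(\zeta)=0$ unless $k=N+r$ with $d\mid N$ and $0\le r\le(d-1)/2$.
For such $N$ and $r$ put $a=1$ and $q=\zeta$ in
\begin{equation}
\begin{split}
\frac{c_{N+r}(a,q)}{c_N(a,q)}
&=\frac{1-q^{8N+8r+1}}{1-q^{8N+1}}\,q^{4Nr+2r^2}\\
&\qquad\times\frac{(q^{4N+1};q^2)_{2r}}{(q^{4N+2};q^2)_{2r}}\,
\frac{(aq^{2N+1},q^{2N+1}/a;q^2)_r}{(aq^{6N+6},q^{6N+6}/a;q^6)_r}.
\end{split}
\label{block}
\end{equation}
No denominator on the right vanishes, because $2r<d$, and the value is the same as for $N=0$, because $\zeta^N=1$.
Hence $t_{N+r}(\zeta)=t_N(\zeta)\,t_r(\zeta)$. Since $m$ is congruent to $d-1$ or $(d-1)/2$ modulo $d$, we get
$$
\sum_{k=0}^m t_k(\zeta)=\sum_{\ell=0}^{\lfloor m/d\rfloor}t_{\ell d}(\zeta)\cdot\sum_{r=0}^{(d-1)/2}t_r(\zeta).
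$$
The last sum is $S_{(d-1)/2}(1,\zeta)$, which is zero by Lemma~\ref{lem:zero} with $d$ in place of~$n$.
\end{proof}

The parametric congruence was not needed above, but it comes from the same ingredients.

\begin{proof}[Proof of Theorem~\textup{\ref{th:param}}]
Lemma~\ref{lem:value} and the symmetry $a\mapsto1/a$ give the congruence modulo $a-q^n$ and modulo $1-aq^n$.
These two polynomials and $[n]$ are pairwise coprime. So it remains to prove that $S_m(a,\zeta)=0$ for indeterminate $a$, when $\zeta$
has order $d>1$ dividing~$n$.

Let $d\mid N$ and $0\le r<d$, and let $q\to\zeta$ in \eqref{block}. If $r<d/2$, the limit is $c_r(a,\zeta)$ as before.
If $r>d/2$, the denominator has exactly one vanishing factor, $1-q^{4N+2d}$. We pair it with the factor $1-q^{4N+d}$ of the numerator.
The quotient of the latter by the former tends to $(4N+d)/(4N+2d)$, and the limits of all other factors are independent of~$N$.
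Comparison with $N=0$ shows that
$$
c_{N+r}(a,\zeta)=c_N(a,\zeta)\,c_r(a,\zeta)\times
\begin{cases}
1&\text{if $r<d/2$},\\
(4N+d)/(2N+d)&\text{if $r>d/2$}.
\end{cases}
$$
By the two cases of Lemma~\ref{lem:zero} for $d$, the terms $c_r(a,\zeta)$ sum to zero over $0\le r<d/2$ and also over $d/2<r<d$.
The same then holds for $c_{N+r}(a,\zeta)$, and the range $0\le k\le m$ is a disjoint union of such half-blocks.
\end{proof}

\section{Concluding remarks and an open problem}
\label{s4}

The coefficients in \eqref{diff} have a simple origin. For $|q|<1$ and $m\to\infty$ the term $R_m$ tends to zero, and what remains is the
functional equation of
$$
\frac{(aq^3,q^3/a;q^6)_\infty}{(aq^6,q^6/a;q^6)_\infty},
$$
the $a$-dependent part of the product that evaluates $\sum_{k\ge0}c_k(a,q)$ in \cite{GZ19}.
This is how we were led to \eqref{diff}, although the proof makes no use of it.

In \cite[Section~5]{GZ19} it is suggested that a $q$-WZ pair might give a second proof of Theorem~\ref{th:main}.
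The argument above bears this out, provided the second variable of the pair moves the parameter~$a$. Indeed, \eqref{step} says that
$$
F(k,j)=\frac{q^{3j}\,c_k(aq^{6j},q)}{1-aq^{6j}}
$$
has a difference $F(k,j+1)-F(k,j)$ that telescopes in~$k$.

The Dwork-type extension of Theorem~\ref{th:main} in \cite[Theorem~1.1]{GZ21} is deduced there from Theorems~\ref{th:main}
and~\ref{th:param} and from the value of $S_{(n-1)/2}(q^n,q)$ for all odd~$n$. For $3\mid n$ this value is $0$, and \eqref{diff} gives this too:
taking $a=1$ shows that $S_m(q^3,q)=0$ for $m\ge1$, and the recursion in the proof of Lemma~\ref{lem:value} is valid for all odd $\nu$ with $5\le\nu\le2m+1$.
That extension therefore becomes independent of the cubic transformation as well.

Finally, in Lemma~\ref{lem:zero} we used only the vanishing of $R_m$ at $q=\zeta$. Differentiating \eqref{diff} with respect to $q$ at that point
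gives an inhomogeneous equation for $H(a,\zeta)$. Can it be solved explicitly enough to evaluate the sums in \eqref{main} in closed form modulo
$[n]\Phi_n(q)^3$? We have not pursued this question.

\end{document}
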